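\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathrsfs,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_l}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Fb}{\overline{F}}
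\newcommand{\FIsoc}{\textup{\textbf{F-Isoc}}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Rank 2 Local Systems and Barsotti-Tate Groups via a Minimal Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krishnamoorthy's correspondence between rank 2
local systems with rational Frobenius traces and generically versally
deformed Barsotti-Tate groups on a complete curve over a finite field.
We find the Dieudonn\'e crystal by minimizing the degree of a line bundle
over the Frobenius-stable lattices in the crystalline companion. The
same argument determines the slopes and shows that the Kodaira-Spencer
map is nonzero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C/\Fq$ be a smooth curve. A non-isotrivial family of elliptic curves
over $C$ has an $l$-adic realization, a rank 2 local system with rational
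Frobenius traces, and a $p$-adic one, a Barsotti-Tate (BT) group of
height 2 and dimension 1. By work of Drinfeld, every irreducible rank 2
local system with rational traces, determinant $\Qlb(-1)$, and infinite
monodromy around a puncture arises in this way; see \cite{ST18}. For
proper $C$, Krishnamoorthy conjectured that fake elliptic curves play the
same role. As evidence, he constructed the BT group that the conjecture
predicts \cite[Theorem 8.9]{Kri}. The purpose of this article is to give
a simpler proof of his result.

\begin{thm*}[Theorem \ref{thm:main}]
Suppose that $q$ is a square and that the curve $C/\Fq$ is smooth, proper,
and geometrically connected. Consider the isomorphism classes of
\begin{itemize}
\item[(A)] irreducible rank 2 $\Qlb$-local systems $\sL$ on $C$ with
trivial determinant, Frobenius traces in $\Q$, and infinite image;
\item[(B)] generically versally deformed BT groups $\sG$ on $C$ of height 2
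and dimension 1, with both ordinary and supersingular points, such that
$\DD(\sG)\otimes\Q$ has Frobenius traces in $\Q$ and determinant $\Qp(-1)$.
\end{itemize}
The relation ``$\sL(-1/2)$ is compatible with $\DD(\sG)\otimes\Q$'' is a
bijection between \textup{(A)} and \textup{(B)}.
\end{thm*}

Most of the proof is contained in the following statement, which has no
hypothesis on traces, on the determinant, or on the size of the slopes.

\begin{thm*}[Theorem \ref{thm:lattice}]
Let $\cE$ be an irreducible rank 2 $F$-isocrystal on $C$ with coefficients
in $\Qp$ whose two slopes differ at some point. Then a Tate twist of $\cE$
is the Dieudonn\'e isocrystal of a generically versally deformed BT group
of height 2 and dimension 1 with both ordinary and supersingular points.
\end{thm*}

Three remarks relate these results to earlier work.

\begin{rem}\label{rem:det}
The determinant condition in (B) is not listed in the arXiv version of
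\cite[Theorem 8.9]{Kri}. It is forced by the compatibility asserted there,
and the proof there uses it. It also cannot be left out. Indeed, twist a
group in (B) by the character
$\mathrm{Gal}(\overline{\mathbb{F}}_q/\Fq)\to\Z_p^{\times}$ sending
Frobenius to $1+p$. All the other conditions persist, but the determinant
of Frobenius at $x$ is multiplied by $(1+p)^{\pm2\deg x}$, so the twist is
compatible with no $\sL(-1/2)$ from (A). Proposition \ref{prop:padic}
classifies the groups without the determinant condition as well.
\end{rem}

\begin{rem}
We keep the outline of \cite{Kri}: take the crystalline companion, descend
it to $\Qp$, and choose a lattice. We therefore rely on the same theorems
of L.~Lafforgue, Abe, and de Jong, stated below as Theorems
\ref{thm:companions} and \ref{thm:dejong}. What we simplify is the argument
connecting them.
\begin{enumerate}
\item In \cite{Kri}, the slopes are bounded by a theorem of V.~Lafforgue
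\cite{Laf11}. A supersingular point comes from Katz's slope filtration,
and a Dieudonn\'e lattice from a form of his isogeny theorem
\cite{Kat79,KP21}. The group is then made generically versal by Xia's
Frobenius untwisting theorem \cite{Xia13}, and deformation theory shows
that the untwisting stops. We use none of these results. Their place is
taken by the proof of Theorem \ref{thm:lattice}, which works with
$2\times2$ matrices and degrees of line bundles.
\item Uniqueness is proved in \cite{Kri} with finite flat group schemes
and Xia's theorem. Here it follows by looking at the kernel and image of
a map modulo $p$ (Lemma \ref{lem:unique}).
\item Descent is proved in \cite{Kri} with a 2-cocycle obstruction, a
study of rank 1 isocrystals over finite fields, and an extension of $\Fq$.
Here it is a dimension count (Lemma \ref{lem:descent}).
\end{enumerate}
\end{rem}

\begin{rem}
Several ideas in the proof are borrowed. For a Dieudonn\'e crystal, the
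modification $M\mapsto M'$ of Section \ref{sec:KS} is Xia's untwisting; see
also \cite{KYZ24} and \cite[Section 4]{Lam22}. Lemma \ref{lem:chain} is the
limit argument of Langton \cite{Lan75}, whose method Esnault and Shiho
applied to lattices in isocrystals \cite{ES18}. Drinfeld and Kedlaya
\cite{DK17} bound gaps between slopes with the Cartier operator, and
Step 4 of Theorem \ref{thm:lattice} is an elementary instance of that
mechanism. Our contribution is to run the modification on all
Frobenius-stable lattices, before any bound on the slopes is known.
Descending by means of a slope of multiplicity one is the idea of
\cite[Lemma 7.2]{Kri}, an analog of a result of Chin \cite{Chi03}; we carry
it out by the classical Schur index argument.
\end{rem}

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:crystals} collects what we need about lattices in
$F$-isocrystals.
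\item Section \ref{sec:companions} recalls the theory of companions and
proves the descent lemma.
\item Section \ref{sec:KS} constructs the generically versal BT group and
shows that it is unique.
\item Section \ref{sec:main} deduces the correspondence.
\end{itemize}

\section{Conventions and Notation}

\begin{enumerate}
\item $p$ is any prime, $q$ is an even power of $p$, and $l\neq p$ is a
prime. We take $v_p(p)=1$.
\item $C/\Fq$ is a smooth, proper, geometrically connected curve with
absolute Frobenius $\Frob$. A \emph{point} $x$ is a closed point; its
residue field $\kappa(x)$ has $q_x=p^{d_x}$ elements.
\item $\FIsoc(C)$ is the $\Qp$-linear category of $F$-isocrystals on $C$.
Since $C$ is smooth and proper, the crystalline, convergent, and
overconvergent versions agree \cite[Section 2]{Ber96}. For $E/\Qp$ finite,
$\FIsoc(C)_E$ consists of the objects with an $E$-action, and
$\FIsoc(C)_{\Qpb}$ is the colimit over $E$. Hom spaces are finite
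dimensional and commute with extension of coefficients.
\item $P_x(-,T)$ is the reverse characteristic polynomial at $x$ of the
geometric Frobenius of a local system, or of the linear map $F^{d_x}$ of
an $F$-isocrystal. Objects for which these polynomials are rational are
\emph{compatible} if the polynomials agree at every point.
\item The \emph{slopes} of an $F$-isocrystal at $x$ are the numbers
$v_p(\gamma)/d_x$, where $\gamma$ runs over the eigenvalues of $F^{d_x}$.
For coefficients in $\Qp$, they are the Dieudonn\'e-Manin slopes of the
geometric fiber.
\item Fix $p^{1/2}\in\Qpb$. For $j\in\frac12\Z$, the twist $\cE(j)$ is $\cE$
with $F$ replaced by $p^{-j}F$. This lowers the slopes by $j$ and multiplies
the eigenvalues at $x$ by $q_x^{-j}$, a positive rational number because
$q$ is a square. The twist $\sL(j)$ scales eigenvalues in the same way.
\item $\DD$ is the contravariant Dieudonn\'e functor. A BT group of
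height 2 and dimension 1 has slopes $(0,1)$ or $(\frac12,\frac12)$ at each
point, which is called \emph{ordinary} or \emph{supersingular} accordingly.
\end{enumerate}

\section{\texorpdfstring{$F$}{F}-crystals}\label{sec:crystals}

Fix a smooth formal lift $\mathfrak{C}$ of $C$ to $W(\Fq)$. A coherent
crystal on $C$ is the same as a coherent $\mathcal{O}_{\mathfrak{C}}$-module
with a topologically quasi-nilpotent connection $\nabla$
\cite[Theorem 6.6]{BO78}. An object $\cE$ of $\FIsoc(C)$ is such a module
with $p$ inverted, together with a horizontal isomorphism
$F\colon\Frob^*\cE\to\cE$.

A \emph{chart} is a nonempty affine open
$\mathrm{Spf}\,A\subset\mathfrak{C}$ with an \'etale coordinate $t$. The
ring $A$ is a $p$-adically complete regular domain of dimension 2 in which
$p$ is prime. Let $\sigma$ be the lift of Frobenius with $\sigma(t)=t^p$,
and put $\partial=\nabla(d/dt)$. On a chart, $F$ is given by a
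$\sigma$-linear map $\varphi$, and horizontality reads
\begin{equation}\label{eq:horizontal}
\partial\varphi=p\,t^{p-1}\varphi\,\partial .
\end{equation}

\begin{defn}
A \emph{lattice} in $\cE$ is a finite locally free, $\nabla$-stable
$\mathcal{O}_{\mathfrak{C}}$-submodule $M$ with $M[1/p]=\cE$. It is
\emph{$F$-stable} if $F(\Frob^*M)\subset M$. We write $\Mb=M/pM$.
\end{defn}

Quasi-nilpotence depends only on $\cE$, so every lattice is a crystal. If
$M$ is $F$-stable, then $F$ induces a map $\Fb\colon\Frob^*\Mb\to\Mb$, which
is horizontal for the canonical connection on its source.

\begin{lem}\label{lem:det}
Every $\cE\in\FIsoc(C)$ has a lattice. The sum of the slopes of $\cE$ at a
point is an integer $n$ independent of the point. For every lattice $M$,
the map $p^{-n}\det F$ is an isomorphism $\Frob^*\det M\to\det M$, and
$\deg\Mb=0$.
\end{lem}

\begin{proof}
The module $\cE$ is locally free, because it has a connection in
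characteristic 0. Reflexive modules over a regular ring of dimension 2 are
also locally free. Hence the double dual of a coherent crystal representing
$\cE$ is a lattice.

Let $M$ be a lattice. On a chart where $M$ is free, $\det F$ lies in
$A[1/p]^{\times}=p^{\Z}A^{\times}$. The exponent $n$ of $p$ is the same on
all charts, since any two meet, and it is the sum of the slopes at each
point. Finally $\Frob^*\det\Mb\cong\det\Mb$ gives $p\deg\Mb=\deg\Mb$.
\end{proof}

\begin{cor}\label{cor:irreducible}
A rank 2 object of $\FIsoc(C)_{\Qpb}$ whose slopes vary with the point is
irreducible.
\end{cor}

\begin{proof}
A rank 1 object of $\FIsoc(C)_E$ has constant slope: forget the $E$-action
and apply Lemma \ref{lem:det}. An extension of two such objects therefore
has constant slopes.
\end{proof}

The next lemma will be used twice.

\begin{lem}\label{lem:chain}
Let $\cE\in\FIsoc(C)$ have rank 2. Let $M_0\supset M_1\supset\cdots$ be an
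infinite chain of $F$-stable lattices such that $M_{i+1}$ is the preimage
in $M_i$ of a line subbundle $L_i\subset\Mb_i$. If the maps
$L_{i+1}\to L_i$ induced by the inclusions are all isomorphisms, then $\cE$
is reducible.
\end{lem}

\begin{proof}
Take a chart on which $M_0$ has a basis $e,w_1$ with
$M_1=\langle pe,w_1\rangle$. Suppose we have found $w_i$ with
\[
M_{i-1}=\langle p^{i-1}e,w_i\rangle,\qquad M_i=\langle p^ie,w_i\rangle .
\]
The map $\Mb_i\to L_{i-1}$ kills $p^ie$, sends $w_i$ to a generator, and is
an isomorphism on $L_i$. So $L_i$ is generated by some
$w_{i+1}\in w_i+Ap^ie$, and the display holds for $i+1$. The $w_i$ converge
to an element $w$ with $M_i=\langle p^ie,w\rangle$ for all $i$. Thus
$\bigcap M_i=Aw$ on this chart.

It follows that $\bigcap M_i$ is a line subbundle of $M_0$, stable under
$\nabla$ and $F$. In the basis $e,w$ the matrix of $F$ is triangular, so its
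diagonal entries are invertible in $A[1/p]$. Hence $(\bigcap M_i)[1/p]$ is a
sub-$F$-isocrystal of rank 1.
\end{proof}

\section{Companions and Descent}\label{sec:companions}

We use the Langlands correspondence through the following statements.

\begin{thm}[L.~Lafforgue, Abe, Tsuzuki]\label{thm:companions}
Fix a field isomorphism $\iota\colon\Qlb\to\Qpb$.
\begin{enumerate}
\item The Frobenius eigenvalues of an irreducible $\Qlb$-local system on
$C$ with determinant of finite order are algebraic numbers. They have
absolute value 1 at every place, finite or infinite, that does not
divide $p$.
\item The condition that $\iota P_x(\sL,T)=P_x(\cE,T)$ for all $x$ defines
a bijection between isomorphism classes of irreducible $\Qlb$-local systems
$\sL$ on $C$ and of irreducible $\cE\in\FIsoc(C)_{\Qpb}$, both with
determinant of finite order.
\item The polynomials $P_x(\cE,T)$ determine $\cE\in\FIsoc(C)_{\Qpb}$ up to
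semisimplification.
\end{enumerate}
\end{thm}

Part (1) is in \cite[Th\'eor\`eme VII.6]{Laf02}. Part (2) combines
\cite[Th\'eor\`eme VI.9]{Laf02} with \cite[Theorem 4.2.2]{Abe18}. For (3),
see \cite[A.4.1]{Abe18} and \cite[Theorem 3.3.1]{Ked22}.

\begin{lem}\label{lem:descent}
Let $\cE\in\FIsoc(C)_{\Qpb}$ be irreducible, with $P_x(\cE,T)\in\Qp[T]$ for
all $x$. Then the slopes that occur with multiplicity one at some point are
all congruent modulo $\Z$. If one of them is an integer, then
$\cE\cong\cN\otimes\Qpb$ for an irreducible $\cN\in\FIsoc(C)$.
\end{lem}

\begin{proof}
Say $\cE$ comes from $\cE_0\in\FIsoc(C)_E$ with $E/\Qp$ finite. Forget the
$E$-action and choose an irreducible subobject $\cN\subset\cE_0$ in
$\FIsoc(C)$. We have
\[
\cE_0\otimes_{\Qp}\Qpb=\bigoplus_{\tau\colon E\to\Qpb}\cE_0\otimes_{E,\tau}\Qpb .
\]
Each summand has the polynomials $\tau P_x(\cE,T)=P_x(\cE,T)$, so it is
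isomorphic to $\cE$ by Theorem \ref{thm:companions}(3). Therefore
$\cN\otimes\Qpb\cong\cE^{\oplus m}$ for some $m\geq1$, and the division
algebra $D=\End(\cN)$ has dimension $m^2$ over $\Qp$.

Let $\lambda$ be a slope of $\cE$ of multiplicity one at $x$. The slope
$\lambda$ part of the geometric fiber of $\cN$ at $x$ has rank $m$. By the
Dieudonn\'e-Manin classification \cite[Chapter IV]{Dem72}, its endomorphisms
form a central simple $\Qp$-algebra $B$ of dimension $m^2$ and invariant
$-\lambda\in\Q/\Z$. The restriction map $D\to B$ is injective, as $D$ is a
division algebra, and so it is an isomorphism. Thus $D$ determines
$\lambda$ modulo $\Z$. If $\lambda\in\Z$, then $D$ is a matrix algebra over
$\Qp$, which forces $m=1$.
\end{proof}

The following known fact translates the condition of infinite image. The
argument is that of \cite[Lemma 7.3]{Kri}; see also \cite{Kos17}.

\begin{lem}\label{lem:finite}
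Let $\sL$ be an irreducible rank 2 $\Qlb$-local system on $C$ with trivial
determinant and Frobenius traces $a_x\in\Q$. Then $\sL$ has finite image if
and only if $v_p(a_x)\geq0$ for all $x$.
\end{lem}

\begin{proof}
If the image $\Gamma$ is finite, each $a_x$ is a sum of roots of unity, so
$v_p(a_x)\geq0$. Conversely, if $v_p(a_x)\geq0$ for all $x$, then
$a_x\in\{0,\pm1,\pm2\}$ by Theorem \ref{thm:companions}(1). By Chebotarev,
every element of $\Gamma$ has its trace in this set. By irreducibility,
$\Gamma$ contains a basis $g_1,\dots,g_4$ of the algebra of $2\times2$
matrices. An element $g$ is determined by the four numbers $\tr(gg_i)$, so
$|\Gamma|\leq5^4$.
\end{proof}

\section{Kodaira-Spencer}\label{sec:KS}

We first define a Hodge filtration for lattices that need not come from BT
groups. Let $M$ be an $F$-stable lattice of rank 2 such that $\Fb$ has
generic rank 1. Then $\ker\Fb$ is a horizontal line subbundle of
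$\Frob^*\Mb$. By Cartier descent \cite[Theorem 5.1]{Kat70}, every horizontal
subbundle of $\Frob^*\Mb$ is the pullback of a unique subbundle of $\Mb$.

\begin{defn}
The \emph{Hodge line} of $M$ is the line subbundle $\omega\subset\Mb$ with
$\Frob^*\omega=\ker\Fb$. Thus a local section $e$ of $M$ reduces into
$\omega$ if and only if $\varphi(e)\in pM$.
\end{defn}

A \emph{Dieudonn\'e crystal} is an $F$-stable lattice $M$ in an
$F$-isocrystal such that $pF^{-1}(M)\subset\Frob^*M$.

\begin{thm}[{de Jong \cite[Main Theorem 1]{dJ95}}]\label{thm:dejong}
The functor $\DD$ is an anti-equivalence from BT groups on $C$ to
Dieudonn\'e crystals on $C$.
\end{thm}

The height of $\sG$ is the rank of $M=\DD(\sG)$, and its dimension is the
sum of the slopes. For height 2 and dimension 1, the Hodge line of $M$ is
the usual Hodge filtration, and the Kodaira-Spencer map is the map of line
bundles
\[
\omega\longrightarrow(\Mb/\omega)\otimes\Omega^1_C
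\]
induced by $\nabla$; see \cite[Section 2.5]{dJ95}. As in
\cite[Section 8]{Kri}, $\sG$ is \emph{generically versally deformed} if this
map is surjective at some point. Equivalently, \emph{the Hodge line is not
horizontal}.

\begin{lem}\label{lem:unique}
Let $\sG_1,\sG_2$ be generically versally deformed BT groups on $C$ of
height 2 and dimension 1. If there is a nonzero morphism
$f\colon\DD(\sG_1)\otimes\Q\to\DD(\sG_2)\otimes\Q$, then $\sG_1\cong\sG_2$.
\end{lem}

\begin{proof}
Put $M_i=\DD(\sG_i)$. Scale $f$ by a power of $p$ so that it maps $M_1$ to
$M_2$ with nonzero reduction $\bar f$. Since $f$ commutes with $F$, we have
$\bar f(\omega_1)\subset\omega_2$. Suppose $\bar f$ has generic rank 1. At
the generic point, its kernel and image are horizontal lines. Either
$\bar f(\omega_1)=0$ and $\omega_1$ is the kernel, or
$\bar f(\omega_1)\neq0$ and $\omega_2$ is the image. Both cases contradict
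versality. So $\det\bar f$ is a nonzero map between line bundles of
degree 0, hence an isomorphism. Then $f\colon M_1\to M_2$ is an
isomorphism, and Theorem \ref{thm:dejong} applies.
\end{proof}

\begin{thm}\label{thm:lattice}
Let $\cE\in\FIsoc(C)$ be irreducible of rank 2, and suppose that its two
slopes differ at some point. Then $\cE(j)\cong\DD(\sG)\otimes\Q$ for some
$j\in\Z$ and some generically versally deformed BT group $\sG$ of height 2
and dimension 1 with both ordinary and supersingular points.
\end{thm}

\begin{proof}
A given lattice is stable under $p^iF$ for $i\gg0$. For $i\ll0$ no lattice
is, by Lemma \ref{lem:det}. After a Tate twist we may therefore assume that
some lattice is stable under $F$ and none is stable under $p^{-1}F$. Then
$\Fb\neq0$ for every $F$-stable lattice. The slopes are nonnegative and not
all zero, so their sum $n$ is at least 1, and $\det\Fb=0$. Hence
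\emph{every $F$-stable lattice $M$ has a Hodge line $\omega$}.

On a small chart, choose a basis $e_1,e_2$ of $M$ such that $e_2$ generates
$\omega$, and write
\begin{equation}\label{eq:basis}
u:=\varphi(e_1)=ae_1+ce_2,\qquad w:=p^{-1}\varphi(e_2)=be_1+de_2
\end{equation}
with $a,b,c,d\in A$. Then $u\notin pM$, and $ad-bc\in p^{n-1}A^{\times}$ by
Lemma \ref{lem:det}.

\medskip\noindent
\emph{Step 1: $\deg\omega\geq0$.}
The line bundle $\alpha=\Mb/\omega$ has degree $-\deg\omega$. The map $\Fb$
embeds the sheaf $\Frob^*\alpha$ in $\Mb$, so $\Frob^*\alpha$ has a nonzero
map to $\alpha$ or to $\omega$. Hence $-p\deg\omega\leq|\deg\omega|$, which
rules out $\deg\omega<0$.

\medskip\noindent
\emph{Step 2: if $\omega$ is horizontal, then its preimage $M'\subset M$ is
an $F$-stable lattice, and the inclusion induces a nonzero map
$\omega'\to\omega$ of Hodge lines.}
The module $M'$ is $\nabla$-stable and has the local basis $pe_1,e_2$. It is
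$F$-stable because $\varphi(M')\subset pM\subset M'$. The matrices of
$\varphi$ on $M$ and on $M'$ are
\[
\begin{pmatrix}a&pb\\ c&pd\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}a&b\\ pc&pd\end{pmatrix}.
\]
The inclusion maps $\overline{M'}$ onto $\omega$, with kernel generated by
$pe_1$. Suppose that $\omega'\to\omega$ is zero. Then $pe_1$ generates
$\omega'$, so $p\mid a$. Neither matrix vanishes modulo $p$, so $p\nmid bc$,
and therefore $n=1$. Moreover $p\mid a$ gives $\varphi(M)\subset M'$, whence
$\varphi^2(M)\subset pM$. Our charts cover $C$, so at every point both
slopes are at least $\frac12$ and their sum is 1. This contradicts the
hypothesis that they differ somewhere.

\medskip\noindent
\emph{Step 3: some $F$-stable lattice has a Hodge line that is not
horizontal.}
By Step 1, there is an $F$-stable lattice $M_0$ whose Hodge line has minimal
degree. As long as the Hodge line $\omega_i$ of $M_i$ is horizontal, put
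$M_{i+1}=M_i'$. The maps $\omega_{i+1}\to\omega_i$ are nonzero by Step 2. By
minimality, all the $\omega_i$ then have the same degree and these maps are
isomorphisms. Since $\cE$ is irreducible, Lemma \ref{lem:chain} shows that
the process stops. From now on, $M$ is the lattice at which it stops.

\medskip\noindent
\emph{Step 4: $n=1$.}
Write $\partial e_2=\theta e_1+\eta e_2$. As $\omega$ is not horizontal,
$\theta$ is nonzero modulo $p$. By \eqref{eq:horizontal},
\[
\partial u\equiv0,\qquad\partial w\equiv t^{p-1}\theta^p\,u\pmod p .
\]
Suppose $n\geq2$. Then $u\wedge w\equiv0$, so $\bar w=h\bar u$ for some
$h\in\Fq(C)$. Differentiating gives $dh/dt=t^{p-1}\bar\theta^{\,p}$. Now
differentiate $p-1$ more times. Since $(d/dt)^p=0$ on $\Fq(C)$, we obtain
$0=(p-1)!\,\bar\theta^{\,p}$, a contradiction.

Thus $n=1$, and $pF^{-1}$ is integral by Cramer's rule. By Theorem
\ref{thm:dejong}, $M\cong\DD(\sG)$ for a BT group $\sG$ of height 2 and
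dimension 1. It is generically versally deformed by Step 3, and it is
ordinary at any point where the slopes differ.

\medskip\noindent
\emph{Step 5: $\sG$ has a supersingular point.}
We follow the classical construction of the unit-root subcrystal. Define a
decreasing chain of $F$-stable lattices by $N_0=M$ and
$N_{i+1}=F(\Frob^*N_i)$. Apply \eqref{eq:basis} to $N_i$. As $n=1$, we have
$N_i=\langle u,w\rangle$ and $N_{i+1}=\langle u,pw\rangle$ locally. So
$N_{i+1}$ is the preimage of a line subbundle $L_i\subset\overline{N}_i$.
By Lemma \ref{lem:chain}, some map $L_{i+1}\to L_i$ vanishes at some point
$x$. The image of this map is generated by $\varphi^2(N_i)$. Hence $F^2$ is
divisible by $p$ on the restriction of the $F$-crystal $N_i$ to $x$. Both
slopes at $x$ are then at least $\frac12$, so $x$ is supersingular.
\end{proof}

\section{Local Systems and Barsotti-Tate Groups}\label{sec:main}

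For a BT group $\sG$ on $C$, put $\cE_{\sG}=(\DD(\sG)\otimes\Qpb)(1/2)$.

\begin{prop}\label{prop:padic}
The map $\sG\mapsto\cE_{\sG}$ is a bijection between the isomorphism classes
of
\begin{itemize}
\item[(a)] generically versally deformed BT groups on $C$ of height 2 and
dimension 1 with both ordinary and supersingular points;
\item[(b)] irreducible rank 2 objects $\cE\in\FIsoc(C)_{\Qpb}$ such that
all $P_x(\cE,T)$ lie in $\Qp[T]$, the determinant has slope 0, and $\cE$ has
a nonzero slope at some point.
\end{itemize}
\end{prop}

\begin{proof}
For $\sG$ in (a), the polynomials of $\cE_{\sG}$ lie in $\Qp[T]$, and the
slopes $(-\frac12,\frac12)$ and $(0,0)$ both occur. By Corollary
\ref{cor:irreducible}, $\cE_{\sG}$ belongs to (b). The map is injective by
Lemma \ref{lem:unique}, because Hom spaces commute with extension of
coefficients.

Let $\cE$ belong to (b), and choose a point where its slopes are
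$\pm\lambda$ with $\lambda\neq0$. Both have multiplicity one, so
$2\lambda\in\Z$ by Lemma \ref{lem:descent}. The twist $\cE(\lambda)$ is
therefore defined. Its polynomials lie in $\Qp[T]$ because $q$ is a square,
and it has slopes $0$ and $-2\lambda$ at the chosen point. By Lemma
\ref{lem:descent} again, it descends to an irreducible object of
$\FIsoc(C)$. Theorem \ref{thm:lattice} now gives $\sG$ in (a) and $j\in\Z$
with $\cE(\lambda+j)\cong\DD(\sG)\otimes\Qpb$. Comparing the sums of the
slopes, we find $\lambda+j=-\frac12$. That is, $\cE\cong\cE_{\sG}$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $q$ is a square and that the curve $C/\Fq$ is smooth, proper,
and geometrically connected. Consider the isomorphism classes of
\begin{itemize}
\item[(A)] irreducible rank 2 $\Qlb$-local systems $\sL$ on $C$ with
trivial determinant, Frobenius traces in $\Q$, and infinite image;
\item[(B)] generically versally deformed BT groups $\sG$ on $C$ of height 2
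and dimension 1, with both ordinary and supersingular points, such that
$\DD(\sG)\otimes\Q$ has Frobenius traces in $\Q$ and determinant $\Qp(-1)$.
\end{itemize}
The relation ``$\sL(-1/2)$ is compatible with $\DD(\sG)\otimes\Q$'' is a
bijection between \textup{(A)} and \textup{(B)}.
\end{thm}

\begin{proof}
A rank 2 local system or $F$-isocrystal has trivial determinant and
rational traces exactly when all its polynomials have the form
$1-a_xT+T^2$ with $a_x\in\Q$. This follows from Chebotarev and from Theorem
\ref{thm:companions}(3), applied to the determinant. Theorem
\ref{thm:companions}(2) therefore matches the irreducible $\sL$ of this kind
with the irreducible $\cE$ of this kind.

The slopes of $\cE$ at $x$ are nonzero if and only if $v_p(a_x)<0$. By Lemma
\ref{lem:finite}, this happens for some $x$ if and only if $\sL$ has
infinite image. So compatibility identifies (A) with the set of those $\cE$
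in Proposition \ref{prop:padic}(b) that have trivial determinant and
rational traces. By that proposition, $\sG\mapsto\cE_{\sG}$ identifies (B)
with the same set. Finally, $\sL$ is compatible with $\cE_{\sG}$ if and only
if $\sL(-1/2)$ is compatible with $\DD(\sG)\otimes\Q$.
\end{proof}

\end{document}
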